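\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Stopping on the last success with unknown, time-varying odds: a minimax theory for convex models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of stopping on the last success among $n$ independent Bernoulli trials whose success probabilities $p=(p_1,\ldots,p_n)$ may vary from trial to trial and are only known to lie in a convex set~$\cP$. A rule is judged by its deficit in win probability relative to Bruss' sum-the-odds rule run with the true~$p$. Earlier minimax results for a single observed sequence assume $p_1=\cdots=p_n$. We show that, for every convex model and at every horizon, the minimax deficit equals an explicit two-point Hellinger modulus, up to a factor that involves only a metric dimension of the final trials. This factor is bounded for models of bounded dimension and for all models whose probabilities stay away from zero. When all probabilities are at most~$\bar p$, it can be traded for an additive error $O(\bar p^{\,2})$. An example shows that it cannot be dropped in general. The upper bound is achieved by a deterministic rule built from linear statistics of the past. We deduce closed formulas, up to universal constants, for the minimax deficit in the Bruss--Louchard model $p_t=\theta f_t$ with arbitrary weights, and for slowly varying probabilities with an arbitrary modulus of continuity, from the sparse to the dense regime. For H\"older probabilities we also find the exact asymptotic minimax constant.
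\end{abstract}

\section{Introduction}
\label{sec:intro}

An optimal stopping rule is computed from the law of the process to be stopped. When that law is unknown and the process is seen only once, the observations are both the candidates for stopping and the only information on what comes next. The \emph{last-success problem} is a natural place to measure what this costs. One observes independent Bernoulli variables $X_1,\ldots,X_n$ in turn, and wins by stopping on the last of them that equals one. A driver may want the last free parking place before her destination, or an interviewer the last candidate who beats all earlier ones. In neither example is there a reason for all trials to have the same success probability.

For known probabilities, the problem is solved by the \emph{sum-the-odds} theorem of \citet{Bruss2000}: accept a success when the odds of the later trials add up to at most one. This rule wins with probability at least $1/e$ if the odds of all trials add up to at least one \citep{Bruss2003}. The many extensions of the theorem are surveyed by \citet{Dendievel2012}; see also \citet{Ano2026}, which includes Bayesian versions.

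Much less is known when the odds must be learned. \citet{BrussLouchard2009} proposed rules that update an estimate of $\theta$ in the model $p_t=\theta f_t$ with known weights~$f_t$, and \citet[Section~2.1]{Dendievel2012} lists the optimality of such empirical rules as an open problem. A minimax analysis was recently given by \citet{Paindaveine2026}, whose paper is our starting point. It treats the homogeneous case $p_1=\cdots=p_n$. When the common value ranges over $[p_0,1)$ with $p_0<1/2$, the minimax deficit is shown there to be asymptotic to $C_\star/\sqrt n$, where
\[
C_\star=\tfrac12\sup_{u>0}u\Phi(-u)
\]
and $\Phi$ is the standard normal distribution function. When it ranges over $(0,1)$, the minimax deficit does not tend to zero. The Bruss--Louchard model and slowly varying or piecewise-constant probabilities are left open in that paper. Unknown inhomogeneous laws have otherwise been handled by supplying more data, such as independent samples of the whole sequence \citep{YoshinagaKawase2024} or repeated rounds of a parking problem \citep{AnkirchnerThiel2026}.

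With a single sequence, some link between past and future has to be assumed. The general form of the unknown-odds problem is therefore to decide which assumptions make the oracle attainable, and how closely. We address this question for all assumptions that define a convex set of probability vectors. These include linear parametric models, smoothness conditions, shape constraints such as monotonicity, and any combination of them.

\subsection{Setting and the modulus}

Under $\PP_p$, with $p\in[0,1)^n$, the $X_t$ are independent and $\PP_p[X_t=1]=p_t$. Write
\[
R_t(p):=\sum_{j>t}\frac{p_j}{1-p_j},\qquad M_t(p):=\sum_{j\le t}p_j .
\]
The oracle stops at the first success $t$ with $R_t(p)\le1$. We denote its win probability by $V(p)$. A \emph{rule} $\pi$ is a possibly randomized stopping time that does not depend on $p$, and $W^\pi(p)$ is its win probability. The \emph{deficit} of $\pi$ and the \emph{minimax deficit} of a model $\cP\subset[0,1)^n$ are
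\[
D^\pi(p):=V(p)-W^\pi(p),\qquad \cD(\cP):=\inf_\pi\sup_{p\in\cP}D^\pi(p).
\]

The information gathered before time $t$ is measured by
\[
H_t(p,q):=\sum_{i<t}H(p_i,q_i),\qquad H(x,y):=(\sqrt x-\sqrt y)^2+(\sqrt{1-x}-\sqrt{1-y})^2 .
\]
For $\delta\in(0,1]$, call a pair $p,q\in\cP$ \emph{$\delta$-ambiguous at time $t$} if
\begin{equation}
\label{eq:amb}
R_t(p)\ge1+\delta,\qquad R_t(q)\le1-\delta,\qquad H_t(p,q)\le\tfrac1{16},\qquad q\le3p,
\end{equation}
the last inequality being coordinatewise. The two oracles then disagree at time $t$ by a margin $\delta$, and the past cannot reliably tell which one is right. The last condition ensures that the successes calling for a decision under $q$ also occur under~$p$. Our basic quantity is the \emph{modulus}
\begin{equation}
\label{eq:omega}
\omega(\cP):=\sup\ \delta\,\bigl\{q_t+\min(\delta,M_t(q))\bigr\},
\end{equation}
where the supremum is over all $t$, all $\delta$ and all pairs satisfying \eqref{eq:amb}, with $\sup\varnothing:=0$. The factor $\delta$ is the order of the cost of one wrong decision. The braces give the order of the probability that such a decision must be taken, either at time $t$ or at one of the preceding trials over which the ambiguity persists.

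Throughout, $C$ denotes a universal constant that may change from line to line. Unless stated otherwise, $A\asymp B$ means $B/C\le A\le CB$.

\subsection{Contributions}

Our main result, Theorems~\ref{thm:lower} and~\ref{thm:upper}, is that for every $n$ and every convex model,
\begin{equation}
\label{eq:main}
\frac{\omega(\cP)}{1800}\ \le\ \cD(\cP)\ \le\ C\inf_{\varepsilon>0}\bigl\{d_\varepsilon(\cP)^2\,\omega(\cP)+\varepsilon\bigr\}.
\end{equation}
Here $d_\varepsilon(\cP)$ is a metric dimension of the trials that remain when the decision becomes delicate. It does not involve the earlier trials, over which the model may be fully nonparametric. In particular, $\cD(\cP)$ and $\omega(\cP)$ have the same order, uniformly in $n$, for all convex models of bounded dimension and for all convex subsets of $[p_0,1)^n$ with $p_0>0$ fixed. For such models, the oracle can be matched asymptotically if and only if $\omega(\cP)\to0$. We complete \eqref{eq:main} in three ways.

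\begin{itemize}
\item[(a)] \emph{Explicit rates.} We evaluate the minimax deficit, at every horizon and up to universal constants, in the models left open by \citet{Paindaveine2026}: the Bruss--Louchard model with no condition on the weights (Theorem~\ref{thm:BL}), and slowly varying or piecewise-constant probabilities (Theorem~\ref{thm:slow} and the remarks after it).

\item[(b)] \emph{A sharp constant.} For H\"older probabilities bounded away from zero, we compute the exact asymptotic minimax constant and give a kernel rule that attains it (Theorem~\ref{thm:sharp}).

\item[(c)] \emph{A dimension barrier.} There are convex models with $\omega(\cP)\to0$ and $\cD(\cP)\ge1/100$ (Theorem~\ref{thm:barrier}). Some dependence on dimension is thus necessary in \eqref{eq:main}.
\end{itemize}

That two-point bounds can be attained over convex sets is a classical theme for \emph{static} problems. It was established for estimating linear functionals by \citet{DonohoLiu1991}, \citet{Donoho1994}, \citet{JN2009} and \citet{PolyanskiyWu2019}, and for one binary decision in Gaussian models by \citet{Stoye2012} and \citet{Yata2021}. We borrow two tools from this literature: the affine detectors of \citet{GJN2015}, and the combination of tests over a net, which goes back to \citet{LeCam1973} and \citet{Birge1983}. Three features of the stopping problem require new arguments. There are $n$ decisions, so that a union bound over time is too costly. The weight of each decision depends on the unknown~$p$. Finally, $R_t$ is not linear, and the set on which the oracle passes a success is not convex.

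\subsection{Organization}

Section~\ref{sec:general} presents the general bounds and Section~\ref{sec:rates} the explicit rates. The sharp constant is given in Section~\ref{sec:sharp} and the dimension barrier in Section~\ref{sec:barrier}. Section~\ref{sec:conclu} lists open questions. Appendix~\ref{app:aux} contains three auxiliary lemmas, and Appendices~\ref{app:general}--\ref{app:barrier} prove the results of Sections~\ref{sec:general}--\ref{sec:barrier}.

\section{Minimax rates over convex models}
\label{sec:general}

The lower bound needs no assumption on the model.

\begin{thm}
\label{thm:lower}
For every $n$ and every nonempty $\cP\subset[0,1)^n$, one has $\cD(\cP)\ge\omega(\cP)/1800$.
\end{thm}

To state the converse, consider the \emph{critical tails} at time $t$,
\[
\cT_t:=\bigl\{(p_{t+1},\ldots,p_n):\ p\in\cP,\ 1\le R_t(p)\le2\bigr\}.
\]
When $\cT_t\ne\varnothing$, let $\bar p_t$ be the supremum of $p_t$ over the same vectors $p$, and put
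\[
\eta_t(\varepsilon):=\Bigl(\frac{\varepsilon}{\bar p_t+\sqrt\varepsilon}\Bigr)^{1/2}.
\]
The \emph{tail dimension} $d_\varepsilon(\cP)$ is the smallest $d\ge1$ with the following property: for each such $t$, each $\eta\ge\eta_t(\varepsilon)$ and each integer $k\ge1$, any closed Euclidean ball of radius $k\eta$ contains at most $e^{dk^2}$ points of $\cT_t$ at mutual distances larger than $\eta$. This is a metric dimension in the sense of Le~Cam and Birg\'e, with the scales below $\eta_t(\varepsilon)$ ignored. It is easily bounded in practice:
\begin{equation}
\label{eq:width}
\begin{gathered}
\text{if each $\cT_t$ lies within distance $\eta_t(\varepsilon)/4$ of an affine space}\\
\text{of dimension at most $r$, then $d_\varepsilon(\cP)\le\max(1,2r)$.}
\end{gathered}
\end{equation}
Indeed, the projections of the points onto that space are more than $\eta/2$ apart. Comparing volumes shows that there are at most $(4k+1)^r\le e^{2rk^2}$ of them.

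\begin{thm}
\label{thm:upper}
For every $n$, every nonempty convex $\cP\subset[0,1)^n$ and every $\varepsilon>0$, there is a deterministic rule $\pi$ such that
\[
\sup_{p\in\cP}D^\pi(p)\le C\bigl\{d_\varepsilon(\cP)^2\,\omega(\cP)+\varepsilon\bigr\}.
\]
\end{thm}

\begin{co}
\label{co:cases}
Let $n\ge2$ and let $\cP\subset[0,1)^n$ be nonempty and convex.
\begin{itemize}
\item[(i)] If $\cP$ has affine dimension at most $r\ge1$, then $\cD(\cP)\le Cr^2\omega(\cP)$.
\item[(ii)] If $\cP\subset[p_0,1)^n$ with $p_0>0$, then $\cD(\cP)\le Cp_0^{-2}\omega(\cP)$.
\item[(iii)] If $\cP\subset[0,\bar p]^n$ with $\bar p>0$, then $\cD(\cP)\le C\{\omega(\cP)+\bar p^{\,2}\}$.
\item[(iv)] In all cases, $\cD(\cP)\le C\{\omega(\cP)\log^2n\}^{1/3}$.
\end{itemize}
\end{co}

Part~(ii) is the dense regime of \citet{Paindaveine2026}, with homogeneity replaced by an arbitrary convex constraint. Part~(iii) is the Poisson regime, where the modulus determines the minimax deficit up to universal constants as soon as it exceeds $\bar p^{\,2}$.

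The rule of Theorem~\ref{thm:upper} is an empirical odds rule of a particular kind. The function $R_t$ is convex, so it is the maximum of its tangent planes. For each plane in a finite family, an affine function of $X_1,\ldots,X_{t-1}$ tests whether that plane exceeds one at the true $p$. The rule accepts a success at time $t$ when none of these tests is positive. The coefficients of each test solve a finite-dimensional convex--concave saddle point problem.

The proof turns on how the modulus constrains pairs that are \emph{not} ambiguous. Suppose that the oracles of $p$ and $q$ disagree at time $t$. The segment from $q$ to $p$ crosses the surface $R_t=1$, and a short enough piece of it around the crossing is ambiguous. The modulus limits the length of such a piece. By convexity of the Hellinger distance, $H_t(p,q)$ must then grow with what is at stake under $p$ and under $q$. The minimax theorem converts this growth into tests whose error probability decays with the stake. The decay is fast enough for the errors to be summed over all trials with no loss in~$n$.

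\section{Explicit rates}
\label{sec:rates}

\subsection{The Bruss--Louchard model}

Let $f\in[0,1]^n$ be nonzero, let $0\le\theta_-<\theta_+\le1/\max_tf_t$, and consider
\[
\cP_f:=\{\theta f:\ \theta_-<\theta<\theta_+\}.
\]
Call $t$ \emph{critical} if $R_t(\theta f)=1$ for some $\theta=\theta_t\in(\theta_-,\theta_+)$. For such $t$, put
\[
I_t:=\sum_{i<t}\frac{\theta_tf_i}{1-\theta_tf_i},\qquad
\delta_t:=\min\Bigl\{I_t^{-1/2},\ 1-\frac{\theta_-}{\theta_t},\ \frac{\theta_+}{\theta_t}-1\Bigr\},
\]
with $0^{-1/2}:=\infty$. The sum $I_t$ of the past odds is the Fisher information on $\log\theta$ available before time~$t$.

\begin{thm}
\label{thm:BL}
For all $n$, $f$, $\theta_-$ and $\theta_+$, with $\max\varnothing:=0$,
\[
\cD(\cP_f)\ \asymp\ \max_{t\ \mathrm{critical}}\ \delta_t\,\bigl\{\theta_tf_t+\min(\delta_t,M_t(\theta_tf))\bigr\}.
\]
\end{thm}

Take first $f\equiv1$. For $\theta\in(p_0,1)$ with $p_0<1/2$ fixed, the formula gives the order $n^{-1/2}$. For $\theta\in(0,1)$, the time $t=\lceil n/2\rceil$ contributes a term of order one. The root-$n$ rate and the global barrier of \citet{Paindaveine2026} are thus two values of the same expression. Other weights can behave very differently. For the record-type weights $f_t=1/t$ and $\theta\in(\frac14,\frac12)$, the critical times are of order $n$ and $I_t\asymp\log n$, so the minimax deficit is of order $1/\log n$.

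\subsection{Slowly varying probabilities}

Let $\mu$ be a nondecreasing subadditive function on $\{0,1,2,\ldots\}$ with $\mu(0)=0$. For a sparsity level $\lambda\in[\frac1n,\frac14]$, consider
\[
\cP_{\lambda,\mu}:=\bigl\{p\in[\lambda,3\lambda]^n:\ |p_i-p_j|\le\lambda\,\mu(|i-j|)\text{ for all }i,j\bigr\},
\]
and let
\[
\delta_*:=\min\Bigl\{1,\ \min_{1\le k\le n}\bigl(\mu(k)+(k\lambda)^{-1/2}\bigr)\Bigr\}.
\]
This is the usual balance of bias and noise for estimating $p_n/\lambda$ from the last $k$ trials.

\begin{thm}
\label{thm:slow}
For all $n$, $\lambda$ and $\mu$ as above, $\cD(\cP_{\lambda,\mu})\asymp\delta_*^2+\lambda\delta_*$.
\end{thm}

The deficit is quadratic in the estimation error when $\lambda<\delta_*$, because the ambiguous decisions are then spread over many trials. It is linear when $\lambda>\delta_*$, because a single trial then carries the loss. For $\mu(k)=(k/n)^\beta$ with $\beta\in(0,1]$, we get
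\[
\cD(\cP_{\lambda,\mu})\asymp(n\lambda)^{-2\beta/(2\beta+1)}+\lambda\,(n\lambda)^{-\beta/(2\beta+1)}.
\]
The transition occurs at $\lambda=n^{-\beta/(3\beta+1)}$, which is also where the deficit is smallest. For $\mu\equiv0$, the order is $1/(n\lambda)+\sqrt{\lambda/n}$. This may be compared with the bound $O(\sqrt{\log(n\lambda)/(n\lambda)}+\lambda)$ of \citet[Theorem~5.1]{Paindaveine2026} for the plug-in rule.

Piecewise-constant probabilities reduce to this last case. Suppose that $p\in[\lambda,3\lambda]^n$ has unknown change points and that each piece has length at least $m$, where $1/\lambda\le m\le n/2$. The minimax deficit is then of order $1/(m\lambda)+\sqrt{\lambda/m}$. For the upper bound, apply the case $\mu\equiv0$ to the last $m$ trials, before which the oracle never stops. For the lower bound, take the ambiguous pair used to prove Theorem~\ref{thm:slow} at horizon $m$, prepend $n-m$ trials of probability $\lambda$, and apply Theorem~\ref{thm:lower}.

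\section{Sharp constants for H\"older probabilities}
\label{sec:sharp}

Fix $\beta\in(0,1]$, $L>0$ and $p_0\in(0,\frac12)$, and let
\[
\mathcal H_n:=\bigl\{p\in[p_0,1)^n:\ |p_i-p_j|\le L(|i-j|/n)^\beta\text{ for all }i,j\bigr\}.
\]
Put $\alpha:=2\beta/(2\beta+1)$ and $\gamma_\beta:=\int_0^1(1-x^\beta)^2\,dx$, and let $u_\star$ maximize $u^\alpha\Phi(-u)$ over $u>0$. For $k\ge2$, define
\[
h_k:=\Bigl(\frac{(k-1)\,u_\star^2L^{1/\beta}}{k^2\gamma_\beta\,n}\Bigr)^{\alpha/2},\qquad
v_{k,i}:=\Bigl(h_k-L\Bigl(\frac{n-i}{n}\Bigr)^{\beta}\Bigr)_+ .
\]
The \emph{kernel rule} $\hat\pi$ stops at the first success whose time $t=n-k+1$ satisfies either $k=1$, or
\[
2\le k\le\lceil1/p_0\rceil\quad\text{and}\quad T_k:=\sum_{i<t}v_{k,i}\Bigl(X_i-\frac1k\Bigr)<0 .
\]
The shape of the weights is that of the optimal recovery kernel of \citet{Donoho1994}.

\begin{thm}
\label{thm:sharp}
Both $n^{\alpha/2}\cD(\mathcal H_n)$ and $n^{\alpha/2}\sup_{p\in\mathcal H_n}D^{\hat\pi}(p)$ converge, as $n\to\infty$, to
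\[
\Bigl(\frac{L^{1/\beta}}{4\gamma_\beta}\Bigr)^{\alpha/2}\ \sup_{u>0}u^\alpha\Phi(-u).
\]
\end{thm}

Formally letting $\beta\to\infty$ gives the rate $n^{-1/2}$ and the constant $C_\star$ of the homogeneous problem. As in that problem, the least favourable decision is the one at time $n-1$, with $p_n$ close to~$\frac12$. The limiting decision problem is a Gaussian one of the type solved by \citet{Stoye2012} and \citet{Yata2021}.

\section{The dimension barrier}
\label{sec:barrier}

For linear functionals over convex sets, two-point bounds are sharp whatever the dimension. The next result shows that the last-success problem is different.

\begin{thm}
\label{thm:barrier}
For infinitely many $n$, there is a convex model $\cP\subset[0,\frac12]^n$ with
\[
\omega(\cP)\le\frac{C}{\sqrt{\log n}}\qquad\text{and}\qquad\cD(\cP)\ge\frac1{100}.
\]
\end{thm}

Hence the tail dimension cannot be removed from Theorem~\ref{thm:upper}, and no bound of the form $C\omega(\cP)^c$, with $c>0$, can replace Corollary~\ref{co:cases}(iv). The reason is that a given expected number of future successes produces larger odds when it is concentrated on one trial than when it is spread out. Telling these situations apart amounts to detecting a sparse signal at an unknown location. Mixtures, rather than pairs, are least favourable for such problems \citep{IngsterSuslina2003}.

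\section{Wrap up and open questions}
\label{sec:conclu}

Over a convex model of bounded tail dimension, the cost of not knowing the odds is set by one pair of parameters and one decision time, although a rule takes many decisions and the model may be large. This reduces the statistical analysis of the last-success problem to the deterministic computation of~\eqref{eq:omega}.

Several points remain open. The universal constant in Theorem~\ref{thm:upper} is large, and we do not know the best power of $d_\varepsilon(\cP)$ there or the best exponents in Corollary~\ref{co:cases}(iv). Our rules use the model, so the price of adapting to an unknown smoothness remains to be determined. It would also be interesting to treat dependent trials and random horizons.

\appendix

\section{Auxiliary results}
\label{app:aux}

Stopping on a failure always loses, so we assume that the stopping time $\tau$ of a rule is either a success time or $+\infty$. Fix $p$. Let $Q_t:=\prod_{j>t}(1-p_j)$, and let $V^{(t)}$ be the optimal win probability when only the trials after $t$ can be selected. We use two published facts.
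\begin{itemize}
\item $V^{(t)}=\max_{u\ge t}Q_uR_u$, and the maximum is attained at $u=t$ if $t=n$ or $R_{t+1}\le1$ \citep[Theorem~1]{Bruss2000}.
\item $V^{(t)}\ge1/e$ if $R_t\ge1$ \citep{Bruss2003}.
\end{itemize}
Define the cost of a wrong decision at time $t$ and the margin at time $t$ by
\[
c_t:=|V^{(t)}-Q_t|,\qquad\Delta_t:=1-\min(R_t,1/R_t).
\]

\begin{lem}
\label{lem:decomp}
Let $E_t:=\{\tau=t\}$ if $R_t>1$, and $E_t:=\{X_t=1,\tau>t\}$ otherwise. Then
\[
D^\pi(p)=\sum_{t=1}^nc_t\,\PP_p[E_t],\qquad\text{and}\qquad\Delta_t/e\le c_t\le2\Delta_t .
\]
\end{lem}

\begin{proof}
If $R_t\le1$, then $V^{(t)}=Q_tR_t\le Q_t$ and $c_t=Q_t\Delta_t$, where $1\ge Q_t\ge e^{-R_t}\ge1/e$.

If $R_t>1$, then $V^{(t)}\ge Q_tR_t>Q_t$, so that $c_t\ge V^{(t)}(1-1/R_t)\ge\Delta_t/e$. Write $V^{(t)}=Q_uR_u$ with $u\ge t$. Since $Q_t\ge Q_ue^{-(R_t-R_u)}\ge Q_u(1-R_t+R_u)$, we get $c_t\le Q_u(R_t-1)$. Hence $c_t\le\min(1,R_t-1)\le2\Delta_t$.

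Let $Z_t:=Q_\tau$ on $\{\tau\le t\}$ and $Z_t:=V^{(t)}$ on $\{\tau>t\}$. Then $\EE_pZ_0=V(p)$ and $\EE_pZ_n=W^\pi(p)$. The recursion $V^{(t-1)}=(1-p_t)V^{(t)}+p_t\max(Q_t,V^{(t)})$ gives $\EE_p[Z_{t-1}-Z_t]=c_t\PP_p[E_t]$. Sum over~$t$.
\end{proof}

In the lower bounds, $J_t$ denotes the event that $\tau\le t$ would hold if $X_t$ were equal to one. It is determined by $X_1,\ldots,X_{t-1}$ and the internal randomization, and
\[
\{X_t=1,\tau\le t\}=\{X_t=1\}\cap J_t .
\]

\begin{lem}
\label{lem:hell}
The function $H$ is jointly convex and increases as its arguments move apart. If $x\in(0,1)$ and $x\pm y\in[0,1]$, then
\begin{equation}
\label{eq:hell}
\frac{y^2}{x(1-x)}\le H(x+y,x-y)\le\frac{2y^2}{x(1-x)} .
\end{equation}
The total variation distance between the laws of $(X_1,\ldots,X_{t-1})$ under $p$ and under $q$ is at most $H_t(p,q)^{1/2}$.
\end{lem}

\begin{proof}
The first claims follow from $H(x,y)=2-2\sqrt{xy}-2\sqrt{(1-x)(1-y)}$. For \eqref{eq:hell}, use $2x\le(\sqrt{x+y}+\sqrt{x-y})^2\le4x$ and the same bounds with $1-x$ in place of $x$. The two laws have Hellinger affinity $\varrho=\prod_{i<t}(1-H(p_i,q_i)/2)\ge1-H_t(p,q)/2$, and their total variation distance is at most $(1-\varrho^2)^{1/2}$.
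\end{proof}

The last lemma is the detector construction of \citet{GJN2015}, with concave penalties added in the manner of \citet{JN2009}.

\begin{lem}
\label{lem:detector}
Let $A,B\subset[0,1]^n$ be nonempty and convex, and let $f,g$ be continuous concave functions on $[0,1]^n$. Suppose that $H_t(p,q)\ge1+f(p)+g(q)$ on $A\times B$. Then there is an affine function $T$ of $X_1,\ldots,X_{t-1}$ such that
\[
\EE_pe^{-T}\le e^{-f(p)}\quad(p\in A),\qquad\EE_qe^{T}\le e^{-g(q)}\quad(q\in B).
\]
\end{lem}

\begin{proof}
By continuity we may assume that $A$ and $B$ are compact. For $\phi\in\mathbb R^{t-1}$, let
\[
\Xi(\phi;p,q):=\sum_{i<t}\log\bigl\{(1-p_i+p_ie^{-\phi_i})(1-q_i+q_ie^{\phi_i})\bigr\}+f(p)+g(q).
\]
This function is continuous, convex in $\phi$ and concave in $(p,q)$. The infimum over $\phi_i$ of the $i$th product is $(1-H(p_i,q_i)/2)^2\le e^{-H(p_i,q_i)}$. Thus $\inf_\phi\Xi\le-1$ on $A\times B$. By the minimax theorem \citep{Sion1958}, some $\phi$ satisfies $\max_{A\times B}\Xi\le0$. With $T_0:=\sum_{i<t}\phi_iX_i$, this reads
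\[
\max_{p\in A}\{\log\EE_pe^{-T_0}+f(p)\}+\max_{q\in B}\{\log\EE_qe^{T_0}+g(q)\}\le0 .
\]
Adding a suitable constant to $T_0$ makes both maxima nonpositive.
\end{proof}

\section{Proofs for Section~\ref{sec:general}}
\label{app:general}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $p,q$ be $\delta$-ambiguous at time $t$. Let $s\ge1$ be the least index with $R_s(q)\le1-\delta/2$, so that $s\le t$, and put $\Sigma:=q_s+\cdots+q_t$. If $s=1$, then $\Sigma=M_t(q)$. Otherwise
\[
\sum_{j=s}^t\frac{q_j}{1-q_j}=R_{s-1}(q)-R_t(q)>\frac\delta2,
\]
which forces $\Sigma\ge\delta/4$. In both cases,
\begin{equation}
\label{eq:Sigma}
q_t+\min(\delta,M_t(q))\le5\Sigma .
\end{equation}

By Lemma~\ref{lem:decomp}, stopping at any time $j\le t$ costs at least $\delta/(2e)$ under $p$. Passing a success at a time $j\in\{s,\ldots,t\}$ costs at least as much under $q$. Let $I$ be a subinterval of $\{s,\ldots,t\}$. For $j\in I$, let $G_j$ be the event that no success occurs in $I$ before time $j$. The events $G_j\cap\{X_j=1\}$ are disjoint, so every rule satisfies
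\begin{align*}
D^\pi(p)+D^\pi(q)&\ge\frac\delta{2e}\sum_{j\in I}\bigl\{p_j\PP_p[G_j\cap J_j]+q_j\PP_q[G_j\setminus J_j]\bigr\}\\
&\ge\frac\delta{6e}\sum_{j\in I}q_j\Bigl(\PP_q[G_j]-\frac14\Bigr).
\end{align*}
The second inequality uses $q\le3p$ and the total variation bound of Lemma~\ref{lem:hell}. For $I=\{s\}$ we have $\PP_q[G_s]=1$. For $I=\{s+1,\ldots,t\}$ we have $\PP_q[G_j]\ge e^{-R_s(q)}\ge1/e>\frac14+\frac19$. Therefore
\[
D^\pi(p)+D^\pi(q)\ge\frac{\delta}{6e}\max\Bigl\{\frac34q_s,\ \frac19(\Sigma-q_s)\Bigr\}\ge\frac{\delta\Sigma}{66e}.
\]
With \eqref{eq:Sigma}, this gives $\cD(\cP)\ge\omega(\cP)/(660e)\ge\omega(\cP)/1800$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Write $\omega=\omega(\cP)$ and $d=d_\varepsilon(\cP)$. For a universal constant $K$, put
\[
\zeta:=K(d^2\omega+\varepsilon),\qquad\kappa:=\frac{d\sqrt K}{4},\qquad\Gamma:=\frac{\kappa}{3\cdot10^5}.
\]
We fix $K$ so large that $\Gamma\ge270d$. Then also $K\ge108^2$ and $\kappa\ge25000$. We construct a rule with deficit at most $C\zeta$, and may assume that $\zeta\le\frac14$. Define
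\[
U_t(p):=p_t+\min(\sqrt\zeta,M_t(p)),\qquad S_t(p):=\frac{\Delta_t(p)U_t(p)}{\zeta},\qquad\Lambda_t(p):=\sum_{j>t}p_j .
\]
The function $U_t$ is nonnegative and concave. We think of $S_t$ as the stake of the decision at time~$t$.

Steps 1--5 construct, for each $t$, a test $\psi_t\in\{\text{stop},\text{pass}\}$ based on $X_1,\ldots,X_{t-1}$. Say that $\psi_t$ \emph{errs} if it stops while $R_t(p)>1$ or passes while $R_t(p)\le1$. The test will satisfy
\begin{equation}
\label{eq:goal}
\PP_p[\psi_t\text{ errs}]\le C\exp\bigl(-S_t(p)^{1/3}-\Lambda_t(p)/2\bigr)\quad\text{for all $p\in\cP$ with $S_t(p)\ge1$.}
\end{equation}
In these steps $t$ is fixed and dropped from $R_t$, $U_t$, $S_t$, $M_t$ and $\Lambda_t$. We write $x(p):=(p_{t+1},\ldots,p_n)$. Note that $R(p)\le2$ implies that all entries of $x(p)$ are at most~$\frac23$.

\paragraph{Step 1: a local inequality.}
Suppose that $m\pm2v\in\cP$ and that, for some $\delta>0$,
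\[
R(m+v)\ge1+\delta,\qquad R(m-v)\le1-\delta,\qquad H_t(m+v,m-v)\le\tfrac1{16}.
\]
We claim that
\begin{equation}
\label{eq:local}
\delta\,U(m)\le\zeta/\kappa .
\end{equation}
Since $m\pm2v\ge0$, we have $m/2\le m\pm v\le3m/2$. The pair $(m+v,m-v)$ is therefore $\delta$-ambiguous, and $\delta\{m_t+\min(\delta,M(m))\}\le2\omega$. Hence $\delta m_t\le2\omega$, and either $\delta M(m)\le2\omega$ or $\delta^2\le2\omega$. As $\omega\le\zeta$, this yields $\delta U(m)\le4\sqrt{\omega\zeta}\le\zeta/\kappa$.

\paragraph{Step 2: separation along a segment.}
Let $p,q\in\cP$, and put
\[
a:=R(p)-1,\qquad b:=1-R(q),\qquad\rho:=\|x(p)-x(q)\|_2 .
\]
Assume that $0<a\le1$, $b>0$, $aU(p)\ge\zeta/4$ and $bU(q)\ge\zeta$. We claim that
\begin{equation}
\label{eq:sep}
H_t(p,q)\ge\frac{\kappa}{256\,\zeta}\Bigl\{\bigl(b+(\rho^2-4a)_+\bigr)U(p)+\min(a,\sqrt{ab})\,U(q)\Bigr\}.
\end{equation}

The function $F(u):=R(q+u(p-q))$ is convex and at most $2$ on $[0,1]$. Consequently $2\rho^2\le F''\le54\rho^2$ there. Let $s\in(0,1)$ solve $F(s)=1$, and put
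\[
m:=q+s(p-q),\qquad\gamma:=F'(s),\qquad y:=\gamma(1-s).
\]
Taylor expansions at $s$ give
\begin{equation}
\label{eq:taylor}
\gamma s\ge b+\rho^2s^2,\qquad\rho^2(1-s)^2\le a\le y+27\rho^2(1-s)^2 .
\end{equation}
These have three consequences.
\begin{itemize}
\item If $\rho^2\ge4a$, then $s\ge\frac12$. So in all cases $\gamma s\ge b+\frac14(\rho^2-4a)_+$.
\item We have $\gamma\ge2\rho\sqrt b$, so $a\le y+27y^2/(4b)$. Hence $y\ge\frac14\min(a,\sqrt{ab})$.
\item If $s\ge\frac12$, then $\rho^2\le2\gamma$, so $a\le28y$.
\end{itemize}
By concavity, $\gamma U(m)\ge\gamma s\,U(p)+y\,U(q)$. In view of the first two consequences, \eqref{eq:sep} will follow from
\begin{equation}
\label{eq:sep2}
H_t(p,q)\ge\frac{\kappa\,\gamma U(m)}{64\,\zeta}.
\end{equation}

Let $0<w\le w_0:=\min(s,1-s)/54$ and $v:=w(p-q)$. Then $m\pm2v\in\cP$ and $R(m+v)\ge1+\gamma w$. Since $\rho^2\le\gamma/s$, we also have
\[
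R(m-v)\le1-\gamma w+27\rho^2w^2\le1-\gamma w/2 .
\]
The pair $(m+v,m-v)$ equals $2w(p,q)+(1-2w)(m',m')$ for a point $m'$ of the segment. Convexity of $H$ thus gives $H_t(m+v,m-v)\le2wH_t(p,q)$. By Step~1,
\begin{equation}
\label{eq:implication}
32wH_t(p,q)\le1\quad\Longrightarrow\quad\gamma wU(m)\le2\zeta/\kappa .
\end{equation}
The conclusion of \eqref{eq:implication} is false for $w=w_0$. Indeed, if $s\le\frac12$, then $\gamma w_0U(m)\ge bU(q)/108\ge\zeta/108$. If $s>\frac12$, then $\gamma w_0U(m)\ge aU(p)/3024\ge\zeta/12096$. Both bounds exceed $2\zeta/\kappa$. Hence $32w_0H_t(p,q)>1$, and we may take $w=1/(32H_t(p,q))$ in \eqref{eq:implication}. This gives \eqref{eq:sep2}.

\paragraph{Step 3: convex cells.}
Let
\[
B:=\{q\in\cP:\ R(q)<1,\ (1-R(q))U(q)\ge\zeta\}.
\]
This is the set of $q$ with $R(q)\le1$ and $S(q)\ge1$. It is convex, because the geometric mean of two nonnegative concave functions is concave. If $B$ is empty, the test that always passes satisfies \eqref{eq:goal}. Assume from now on that $B$ is nonempty.

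For $z\in\cT_t$, the tangent plane to $R$ at $z$ is $\ell_z(p):=\sum_{j>t}(p_j-z_j^2)/(1-z_j)^2$. A direct computation gives
\[
R(p)-\ell_z(p)=\sum_{j>t}\frac{(p_j-z_j)^2}{(1-p_j)(1-z_j)^2}.
\]
Therefore
\begin{equation}
\label{eq:tangent}
\|x(p)-z\|_2^2\le R(p)-\ell_z(p)\le27\|x(p)-z\|_2^2\qquad\text{whenever }R(p)\le2 .
\end{equation}

If $\cT_t$ is nonempty, consider the finitely many $\delta\in\{2^{-1},2^{-2},\ldots\}$ with $\delta\ge\zeta/\{2(\bar p_t+\sqrt\zeta)\}$. For each of them, let $N_\delta$ be a maximal subset of $\cT_t$ with mutual distances larger than $\sqrt{\delta/54}$. Since $\zeta\ge108^2\varepsilon$, we have $\sqrt{\delta/54}\ge\eta_t(\varepsilon)$. The definition of $d$ therefore applies to $N_\delta$. For $z\in N_\delta$, define the convex \emph{cell}
\begin{multline*}
A_{\delta,z}:=\bigl\{p\in\cP:\ \ell_z(p)\ge1+\delta/2,\ \ R(p)\le1+2\delta,\\
\|x(p)-z\|_2^2\le\delta/54,\ \ \delta U(p)\ge\zeta/2\bigr\}
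\end{multline*}
and the concave functions
\[
f_\delta(p):=\Bigl(\frac{\delta U(p)}\zeta\Bigr)^{1/3},\qquad
g_{\delta,z}(q):=\frac{1-\ell_z(q)}{\delta}+\Bigl(\frac{\delta U(q)}\zeta\Bigr)^{1/2}.
\]
We claim that
\begin{equation}
\label{eq:cellsep}
H_t(p,q)\ge\Gamma\{1+f_\delta(p)+g_{\delta,z}(q)\}\qquad\text{on }A_{\delta,z}\times B .
\end{equation}

Take such a pair and use the notation of Step~2, which applies because $\delta/2\le a\le2\delta\le1$. Put
\[
\nu:=\delta U(p)/\zeta\ge\tfrac12,\qquad\theta:=b/\delta,\qquad S:=S(q)\ge1 .
\]
Then $\delta U(q)/\zeta=S/\theta$, and \eqref{eq:sep} gives $H_t(p,q)\ge\kappa Y/256$, where
\[
Y:=\bigl(\theta+(\rho^2/\delta-8)_+\bigr)\nu+\tfrac12\min(\theta^{-1},\theta^{-1/2})\,S .
\]
If $\theta\ge1$, then $2Y\ge2\nu+S/\theta$. If $\theta\le1$, then $2Y\ge\theta\nu+S/\sqrt\theta$, and we use $\max(\theta\nu,\theta^{-1/2})\ge\nu^{1/3}$. In both cases,
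\[
2Y\ge\max\bigl\{1,\ \nu^{1/3},\ \sqrt{S/\theta}\bigr\}.
\]
Moreover, \eqref{eq:tangent} gives $1-\ell_z(q)\le b+54\rho^2+\delta$, so that
\[
\frac{1-\ell_z(q)}\delta\le\theta+54(\rho^2/\delta-8)_++433\le974Y .
\]
Thus $1+f_\delta(p)+g_{\delta,z}(q)\le980Y$, which proves \eqref{eq:cellsep}.

By Lemma~\ref{lem:detector}, each nonempty cell has an affine statistic $T_{\delta,z}$ with
\begin{equation}
\label{eq:det}
\EE_pe^{-T_{\delta,z}}\le e^{-\Gamma f_\delta(p)}\ \ (p\in A_{\delta,z}),\qquad
\EE_qe^{T_{\delta,z}}\le e^{-\Gamma g_{\delta,z}(q)}\ \ (q\in B).
\end{equation}
The test $\psi_t$ passes if one of these statistics is positive. It stops otherwise, and in particular when there is no nonempty cell.

\paragraph{Step 4: the error when the oracle stops.}
Let $q\in B$, with $\theta=(1-R(q))/\delta$ and $S=S(q)$ as before. By \eqref{eq:tangent},
\[
g_{\delta,z}(q)\ge G_\delta+\|x(q)-z\|_2^2/\delta,\qquad G_\delta:=\theta+\sqrt{S/\theta}.
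\]
Group the points of $N_\delta$ into shells of width $\sqrt{\delta/54}$ around $x(q)$. Since $\Gamma/54\ge5d$,
\[
\sum_{z\in N_\delta}e^{-\Gamma\|x(q)-z\|_2^2/\delta}\le\sum_{k\ge1}e^{dk^2-5d(k-1)^2}\le2e^d .
\]
Next, $G_\delta\ge S^{1/3}$ and $G_\delta\ge\max(\theta,\theta^{-1/2})\ge1$. As $\Gamma\ge d+2$, we get
\[
\Gamma G_\delta\ge d+S^{1/3}+\max(\theta,\theta^{-1/2}).
\]
By \eqref{eq:det}, Markov's inequality and a union bound,
\[
\PP_q[\psi_t\text{ errs}]\le2e^{-S^{1/3}}\sum_\delta e^{-\max(\theta,\theta^{-1/2})}\le Ce^{-S^{1/3}},
\]
because $\theta$ runs through a geometric sequence of ratio~$2$. Since $\Lambda(q)\le1$, this proves \eqref{eq:goal} on~$B$.

\paragraph{Step 5: the error when the oracle passes.}
If $R(p)>1$, then $\PP_p[\psi_t\text{ errs}]\le\EE_pe^{-T}$ for any one of the statistics $T$ in \eqref{eq:det}.

Suppose first that $1<R(p)\le2$ and $(R(p)-1)U(p)\ge\zeta$. Choose the dyadic $\delta$ with $\delta<R(p)-1\le2\delta$. Then $\delta U(p)\ge\zeta/2$ and $U(p)\le\bar p_t+\sqrt\zeta$, so $\delta$ is one of the values retained in Step~3. By maximality of $N_\delta$, some $z\in N_\delta$ has $\|x(p)-z\|_2^2\le\delta/54$, and \eqref{eq:tangent} shows that $p\in A_{\delta,z}$. As $\Gamma\ge3$,
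\begin{equation}
\label{eq:near}
\log\EE_pe^{-T_{\delta,z}}\le-2\bigl\{(R(p)-1)U(p)/\zeta\bigr\}^{1/3}.
\end{equation}
Since $\Delta_t\le R-1$ and $\Lambda(p)\le2$, this proves \eqref{eq:goal} when $1<R(p)\le2$.

Suppose now that $R(p)>2$ and $S(p)\ge1$. Fix $q\in B$ and choose $\vartheta\in(0,1)$ such that $p':=(1-\vartheta)q+\vartheta p$ has $R(p')=2$. Both $U(p)$ and $U(q)$ are at least $\zeta$, so concavity gives $U(p')\ge\max(\zeta,\vartheta U(p))$. Let $T$ be the statistic that \eqref{eq:near} provides for $p'$, and let $\Psi(\cdot):=\log\EE_{(\cdot)}e^{-T}$. The function $\Psi$ is concave, because $T$ is affine. Also $\Psi(q)\ge0$, because $\EE_qe^T\le1$ by \eqref{eq:det} and $\EE_qe^T\,\EE_qe^{-T}\ge1$. Consequently,
\[
\vartheta\Psi(p)\le\Psi(p')\le-2\{U(p')/\zeta\}^{1/3}\le-1-\{\vartheta U(p)/\zeta\}^{1/3}.
\]
Finally, $\vartheta\Lambda(p)\le\Lambda(p')\le2$. Dividing by $\vartheta$ gives $\Psi(p)\le-\Lambda(p)/2-S(p)^{1/3}$. This completes the proof of \eqref{eq:goal}.

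\paragraph{Step 6: summing over time.}
Let $\pi$ stop at the first success $t$ at which $\psi_t$ says stop. Fix $p\in\cP$. Since $\psi_t$ is independent of $X_t$, Lemma~\ref{lem:decomp} gives
\begin{equation}
\label{eq:sum}
D^\pi(p)\le2\sum_tp_t\Delta_t\,\PP_p[\psi_t\text{ errs}] .
\end{equation}
We claim that
\begin{equation}
\label{eq:count}
\sum_{t:\,S_t\le y}p_t\Delta_t\le7y^2\zeta\qquad\text{for }1\le y\le\frac1{2\sqrt\zeta}.
\end{equation}

Consider first the times in this sum with $\Delta_t\le y\sqrt\zeta$. The earliest one contributes at most $U_t\Delta_t\le y\zeta$. All of them have $1-y\sqrt\zeta\le R_t\le1+2y\sqrt\zeta$. Since $R_{t-1}-R_t\ge p_t$, the others have total probability at most $3y\sqrt\zeta$, and they contribute at most $3y^2\zeta$.

The remaining times have $\Delta_t>y\sqrt\zeta$. For them $U_t<\sqrt\zeta$, and so $M_t\le U_t<\sqrt\zeta\le\frac12$. Let $t^*$ be the latest of these times. For $t\le t^*$,
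\[
0\le R_t-R_{t^*}\le2M_{t^*}\le2\Delta_{t^*}.
\]
The margin is a $1$-Lipschitz function of $R_t$, so $\Delta_t\le3\Delta_{t^*}$. These times thus contribute at most $3\Delta_{t^*}M_{t^*}\le3y\zeta$. This proves \eqref{eq:count}.

For $y>1/(2\sqrt\zeta)$, we use instead
\[
\sum_tp_te^{-\Lambda_t/2}\le e^{1/2}\int_0^\infty e^{-u/2}\,du\le4\le16y^2\zeta .
\]
Hence $\sum_{t:\,S_t\le y}p_t\Delta_te^{-\Lambda_t/2}\le16y^2\zeta$ for all $y\ge1$. In \eqref{eq:sum}, apply \eqref{eq:count} with $y=1$ to the times with $S_t<1$, and apply \eqref{eq:goal} to the times with $k^3\le S_t<(k+1)^3$. We obtain
\[
D^\pi(p)\le14\zeta+C\zeta\sum_{k\ge1}(k+1)^6e^{-k}\le C\zeta ,
\]
as required. \qed

\subsection{Proof of Corollary~\ref{co:cases}}

Parts (i) and (ii) follow from \eqref{eq:width} and Theorem~\ref{thm:upper} by letting $\varepsilon\to0$. In (ii), the vectors of $\cT_t$ have at most $2/p_0$ coordinates.

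For (iii), each $x\in\cT_t$ has $\|x\|_2^2\le2\bar p$. With $\varepsilon=(33\bar p)^2$, we have $\eta_t(\varepsilon)^2\ge32\bar p$. So \eqref{eq:width} holds with $r=0$.

For (iv), we use Maurey's sampling argument. Let $\varepsilon\le1$ and $\eta\ge\eta_t(\varepsilon)$, so that $\eta^2\ge\varepsilon/2$. Each $x\in\cT_t$ is nonnegative with sum at most $2$. It is therefore the mean of a random vector that equals zero or twice a coordinate vector. The average of $m=\lceil32/\varepsilon\rceil$ independent copies has mean squared error at most $4/m\le\eta^2/4$. Thus $\cT_t$ is covered by $n^m$ balls of radius $\eta/2$, and $d_\varepsilon(\cP)\le33\varepsilon^{-1}\log n$. Take $\varepsilon=\{\omega(\cP)\log^2n\}^{1/3}$ if this lies in $(0,1]$. If it exceeds one, the claim is trivial. If it is zero, let $\varepsilon\to0$. \qed

\section{Proofs for Section~\ref{sec:rates}}

We shall use that, for $h\in[0,1)$, multiplying all $p_j$ by $1+h$ multiplies $R_t$ by at least $1+h$. Multiplying them by $1-h$ multiplies $R_t$ by at most $1-h$.

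\begin{proof}[Proof of Theorem~\ref{thm:BL}]
Let $\Omega$ be the maximum in the statement. By Theorem~\ref{thm:lower} and Corollary~\ref{co:cases}(i), it suffices to show that $\omega(\cP_f)\asymp\Omega$. (For $n=1$ both sides of the theorem vanish.)

Let $t$ be critical and $h:=\delta_t/10$. The vectors $(1\pm h)\theta_tf$ belong to $\cP_f$. By \eqref{eq:hell}, they satisfy $H_t\le2h^2I_t\le1/50$. They are thus $h$-ambiguous at time $t$, which gives $\omega(\cP_f)\ge\Omega/100$.

Conversely, let $(\theta'f,\theta''f)$ be $\delta$-ambiguous at time $t$. Then $t$ is critical and $\theta''<\theta_t<\theta'$. Put
\[
h:=\min(\theta'/\theta_t-1,\ 1-\theta''/\theta_t).
\]
Lemma~\ref{lem:hell} gives $h^2I_t\le\frac1{16}$, so $h\le\delta_t$. We check that $\delta\le4h$, which is clear if $h\ge\frac14$. Otherwise, since $\theta_tf_j\le\frac12$ for $j>t$,
\[
R_t((1+h)\theta_tf)\le\frac{1+h}{1-h}\le1+4h,\qquad R_t((1-h)\theta_tf)\ge\frac{1-h}{1+h}\ge1-4h .
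\]
One of these two vectors belongs to the pair, so again $\delta\le4h$. Hence $\delta\le4\delta_t$. As $\theta''f\le\theta_tf$, we conclude that $\omega(\cP_f)\le16\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
\emph{Lower bound.} Let $k_0:=\lceil1/(2\lambda)\rceil$, $p^*:=1/k_0$ and $t:=n-k_0+1$. Then $\frac43\lambda\le p^*\le2\lambda\le\frac12$ and $t\lambda\ge\frac12$. The constant vector $p^*$ has $R_t=1$. With $h:=\delta_*/14$, put
\[
v_i:=\lambda\bigl(h-\mu((t+1-i)_+)\bigr)_+ .
\]
By subadditivity of $\mu$, the vectors $p^*\pm v$ belong to $\cP_{\lambda,\mu}$. Their entries after time $t$ equal $p^*\pm\lambda h$, so $R_t(p^*+v)\ge1+h/2$ and $R_t(p^*-v)\le1-h/2$.

Let $k$ be the number of $j\in\{1,\ldots,n\}$ with $\mu(j)<h$. At most $k$ indices $i<t$ have $v_i>0$. If $k\ge1$, then $\delta_*\le h+(k\lambda)^{-1/2}$, so $k\lambda\le4/\delta_*^2$. By \eqref{eq:hell},
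\[
H_t(p^*+v,p^*-v)\le3k\lambda h^2\le\tfrac{12}{196}<\tfrac1{16}.
\]
The pair is therefore $(h/2)$-ambiguous, and $\omega(\cP_{\lambda,\mu})\ge\frac h2(\lambda+\frac h2)$. Apply Theorem~\ref{thm:lower}.

\emph{Upper bound.} We may assume that $\delta_*\le\frac1{32}$, since otherwise the bound is trivial. Let $k$ attain the minimum defining $\delta_*$, so that $k\lambda\ge1024$. If $R_t(p)\le2$ for some $p$ in the model, then $n-t\le2/\lambda\le k/512$. In that case the last $k$ trials include all trials after $t$ and at least $k/2$ trials before~$t$.

Let $p,q$ be $\delta$-ambiguous at time $t$. Since $H(p_i,q_i)\ge(p_i-q_i)^2/(12\lambda)$, one of these $k/2$ trials has $|p_i-q_i|\le2\lambda(k\lambda)^{-1/2}$. Hence $|p_j-q_j|\le2\lambda\delta_*$ for all $j>t$. Now $n-t\le1/\lambda$, and $x\mapsto x/(1-x)$ is $16$-Lipschitz on $[0,\frac34]$. Thus $2\delta\le R_t(p)-R_t(q)\le32\delta_*$, and
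\[
\omega(\cP_{\lambda,\mu})\le16\delta_*(3\lambda+16\delta_*).
\]

Take $\varepsilon:=\delta_*(\delta_*+\lambda)$, for which $\eta_t(\varepsilon)^2\ge\delta_*/4$. The squared distance from a point of $\cT_t$ to the line of constant vectors is at most
\[
\frac2\lambda\,\lambda^2\mu(k)^2\le\frac{\delta_*^2}2\le\frac{\eta_t(\varepsilon)^2}{16}.
\]
By \eqref{eq:width}, $d_\varepsilon(\cP_{\lambda,\mu})\le2$. Theorem~\ref{thm:upper} concludes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $u=u_\star$ and $\sigma_k^2:=(k-1)/k^2$. The stated limit equals $n^{\alpha/2}h_2\Phi(-u)$. We have $n^{-\beta}=o(h_k)$, and $\int_0^1(1-x^\beta)\,dx=\gamma_\beta/\alpha$. Approximating sums by integrals gives, for $t=n-k+1$ and fixed $k$,
\begin{equation}
\label{eq:riemann}
\sum_{i<t}v_{k,i}^2\to u^2\sigma_k^2,\qquad h_k\sum_{i<t}v_{k,i}\to\frac{u^2\sigma_k^2}{\alpha}.
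\end{equation}

\emph{Upper bound.} The kernel rule agrees with the oracle at $t=n$. It also does so at all $t\le n-\lceil1/p_0\rceil$, where $R_t>1$. By Lemma~\ref{lem:decomp}, its deficit is at most the sum over $2\le k\le\lceil1/p_0\rceil$ of the terms
\[
e_k:=p_tc_t\,\PP_p[\text{the sign of $T_k$ gives the wrong decision}],\qquad t=n-k+1 .
\]
Consider any sequence of vectors $p\in\mathcal H_n$. Along a subsequence, each $y_k:=(p_n-1/k)/h_k$ converges in $[-\infty,\infty]$, and at most one of the limits is finite.

The last $k$ entries of $p$ are within $O(n^{-\beta})$ of $p_n$. The cost $c_t$ is a Lipschitz function of these entries, and it equals $(1-x)^{k-2}|1-kx|$ at a constant vector $x$ close to $1/k$. So $c_t=O(|y_k|h_k)+o(h_k)$, and $e_k=o(h_k)$ if $y_k\to0$.

If the limit of $y_k$ is not zero, then for large $n$ the oracle passes exactly when $y_k>0$. The H\"older condition gives $\operatorname{sgn}(y_k)(p_i-1/k)\ge v_{k,i}+(|y_k|-1)h_k$ whenever $v_{k,i}>0$. Therefore
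\begin{equation}
\label{eq:mean}
\operatorname{sgn}(y_k)\,\EE_pT_k\ge\sum_{i<t}v_{k,i}^2+(|y_k|-1)h_k\sum_{i<t}v_{k,i}.
\end{equation}
If $|y_k|\to\infty$, Chebyshev's inequality bounds the error probability by $O(y_k^{-2})$, and again $e_k=o(h_k)$.

Suppose that $|y_k|\to y\in(0,\infty)$. Then $p_i\to1/k$ uniformly on the support of the weights, and the weights tend to zero uniformly. By Lindeberg's theorem, $T_k-\EE_pT_k$ is asymptotically normal with variance $u^2\sigma_k^4$. With \eqref{eq:riemann} and \eqref{eq:mean}, we get
\[
\limsup\frac{e_k}{h_k}\le\Bigl(1-\frac1k\Bigr)^{k-2}y\,\Phi\Bigl(-u\Bigl(1+\frac{y-1}\alpha\Bigr)\Bigr).
\]
The right-hand side is log-concave in $y$. Its derivative vanishes at $y=1$, because $u$ satisfies the first-order condition $\alpha\Phi(-u)=u\Phi'(u)$. It is therefore at most $\Phi(-u)$. Since $h_k\le h_2$, we conclude that
\[
\sup_{p\in\mathcal H_n}D^{\hat\pi}(p)\le(1+o(1))\,h_2\Phi(-u).
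\]

\emph{Lower bound.} For large $n$, the vectors $p^\pm$ with entries $\frac12\pm v_{2,i}$ belong to $\mathcal H_n$, and both have $c_{n-1}=2h_2$. Under $p^+$, stopping at any time $t\le n-1$ costs $V^{(t)}-Q_t\ge c_{n-1}$. Under $p^-$, passing a success at time $n-1$ costs $c_{n-1}$. By Lemma~\ref{lem:decomp}, every rule satisfies
\[
D^\pi(p^+)+D^\pi(p^-)\ge2h_2\,p^-_{n-1}\bigl(\PP_{p^+}[J_{n-1}]+\PP_{p^-}[J_{n-1}^c]\bigr).
\]
The log-likelihood ratio of $X_1,\ldots,X_{n-2}$ is
\[
\sum_{i\le n-2}(2X_i-1)\log\frac{1+2v_{2,i}}{1-2v_{2,i}} .
\]
By \eqref{eq:riemann} and Lindeberg's theorem, it converges in law to $\mathcal N(\pm2u^2,4u^2)$ under $p^\pm$. The Neyman--Pearson lemma then bounds the sum of the two probabilities from below by $2\Phi(-u)+o(1)$, uniformly in the rule. As $p^-_{n-1}\to\frac12$, we obtain $\cD(\mathcal H_n)\ge(1+o(1))h_2\Phi(-u)$.
\end{proof}

\section{Proofs for Section~\ref{sec:barrier}}
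\label{app:barrier}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $N\ge1$, $m:=100\cdot2^N$, $t_0:=mN+1$ and $n:=t_0+1+m$, so that $\log n\le CN$. To each probability vector $\theta=(\theta_1,\ldots,\theta_m)$ associate the following $p$. The first $mN$ trials form $m$ blocks of length $N$, and those in block $i$ have success probability $(1+\theta_i)/4$. The remaining entries are
\[
p_{t_0}=\tfrac12,\qquad p_{t_0+1}=\tfrac15,\qquad p_{t_0+1+i}=\theta_i/2\quad(1\le i\le m).
\]
These vectors form a convex model $\cP$. On it, $R_t\le1$ for $t>t_0$ and $R_t\ge\frac74$ for $t<t_0$, while
\[
R_{t_0}=\frac34+\sum_{i=1}^m\frac{\theta_i^2}{2(2-\theta_i)}.
\]

\emph{The modulus.} Ambiguous pairs can only occur at time $t_0$. The $i$th partial derivative of the last display lies in $[0,\frac32\theta_i]$, so $R_{t_0}$ is $\frac32$-Lipschitz on the simplex for the Euclidean norm. Also $H_{t_0}\ge N\|\theta-\theta'\|_2^2/32$ for the pair given by $\theta$ and $\theta'$. A $\delta$-ambiguous pair thus has $2\delta\le\frac32\sqrt{2/N}$. Hence $\omega(\cP)\le2/\sqrt N$.

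\emph{The deficit.} At each vertex of the simplex $R_{t_0}=\frac54$, and at its centre $R_{t_0}\le\frac78$. Consider three laws for the first $mN$ trials: the uniform mixture $\PP_{\rm v}$ over the vertices, the law $\PP_{\rm c}$ at the centre, and the law $\PP_0$ under which all probabilities equal~$\frac14$.

By independence of the blocks, $\chi^2(\PP_{\rm v}\,\|\,\PP_0)=((4/3)^N-1)/m\le1/100$. These two laws are therefore within $1/20$ in total variation. By Lemma~\ref{lem:hell}, $\PP_{\rm c}$ and $\PP_0$ are within $\sqrt{N/(6m)}\le1/20$. So $\PP_{\rm v}$ and $\PP_{\rm c}$ are within $1/10$.

By Lemma~\ref{lem:decomp}, stopping at or before $t_0$ costs at least $1/(8e)$ at each vertex. Passing a success at $t_0$ costs at least as much at the centre. For any rule, the average deficit over the vertices plus the deficit at the centre is thus at least
\[
\frac1{8e}\cdot\frac12\bigl(\PP_{\rm v}[J_{t_0}]+\PP_{\rm c}[J_{t_0}^c]\bigr)\ge\frac{0.9}{16e}.
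\]
It follows that $\cD(\cP)\ge0.9/(32e)>1/100$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ankirchner and Thiel(2026)]{AnkirchnerThiel2026}
Ankirchner, S. and Thiel, M.~P. (2026). Learning optimal search strategies. arXiv:2603.02356.

\bibitem[Ano(2026)]{Ano2026}
Ano, K. (2026). Monotone multiple stopping and last-success problems. arXiv:2610.10237.

\bibitem[Birg\'e(1983)]{Birge1983}
Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65, 181--237.

\bibitem[Bruss(2000)]{Bruss2000}
Bruss, F.~T. (2000). Sum the odds to one and stop. \emph{Ann. Probab.} 28, 1384--1391.

\bibitem[Bruss(2003)]{Bruss2003}
Bruss, F.~T. (2003). A note on bounds for the odds theorem of optimal stopping. \emph{Ann. Probab.} 31, 1859--1861.

\bibitem[Bruss and Louchard(2009)]{BrussLouchard2009}
Bruss, F.~T. and Louchard, G. (2009). The odds algorithm based on sequential updating and its performance. \emph{Adv. Appl. Probab.} 41, 131--153.

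\bibitem[Dendievel(2012)]{Dendievel2012}
Dendievel, R. (2012). New developments of the odds theorem. arXiv:1212.1391.

\bibitem[Donoho(1994)]{Donoho1994}
Donoho, D.~L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 238--270.

\bibitem[Donoho and Liu(1991)]{DonohoLiu1991}
Donoho, D.~L. and Liu, R.~C. (1991). Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 633--667.

\bibitem[Goldenshluger et~al.(2015)]{GJN2015}
Goldenshluger, A., Juditsky, A. and Nemirovski, A. (2015). Hypothesis testing by convex optimization. \emph{Electron. J. Stat.} 9, 1645--1712.

\bibitem[Ingster and Suslina(2003)]{IngsterSuslina2003}
Ingster, Yu.~I. and Suslina, I.~A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, New York.

\bibitem[Juditsky and Nemirovski(2009)]{JN2009}
Juditsky, A. and Nemirovski, A. (2009). Nonparametric estimation by convex programming. \emph{Ann. Statist.} 37, 2278--2300.

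\bibitem[Le~Cam(1973)]{LeCam1973}
Le~Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 38--53.

\bibitem[Paindaveine(2026)]{Paindaveine2026}
Paindaveine, D. (2026). Stopping on the last success with unknown odds: asymptotic minimax optimality of the plug-in rule. arXiv:2604.07183.

\bibitem[Polyanskiy and Wu(2019)]{PolyanskiyWu2019}
Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le~Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

\bibitem[Sion(1958)]{Sion1958}
Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8, 171--176.

\bibitem[Stoye(2012)]{Stoye2012}
Stoye, J. (2012). Minimax regret treatment choice with covariates or with limited validity of experiments. \emph{J. Econometrics} 166, 138--156.

\bibitem[Yata(2021)]{Yata2021}
Yata, K. (2021). Optimal decision rules under partial identification. arXiv:2111.04926.

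\bibitem[Yoshinaga and Kawase(2024)]{YoshinagaKawase2024}
Yoshinaga, T. and Kawase, Y. (2024). The last success problem with samples. arXiv:2308.09356.

\end{thebibliography}

\end{document}
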